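\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\def\A{{\EuScript A}}
\def\B{{\EuScript B}}
\def\C{{\EuScript C}}
\def\D{{\EuScript D}}
\def\E{{\EuScript E}}
\def\F{{\EuScript F}}
\def\G{{\EuScript G}}
\def\N{{\EuScript N}}
\def\T{{\EuScript T}}
\def\X{{\EuScript X}}
\def\Y{{\EuScript Y}}
\def\Z{{\EuScript Z}}
\def\bX{{\overline{\X}}}
\def\bY{{\overline{\Y}}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\HH}{HH}
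\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\CY}{CY}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}

\title{Splitting relative Calabi-Yau structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the Brav-Dyckerhoff composition law for Calabi-Yau cospans. Let two cospans of smooth dg categories be composed along a pure, essential, weakly Calabi-Yau interface. Unless the interface cuts a mapping torus into two cylinders, the space of left Calabi-Yau structures on the composite is the product of the space of compatible structures on the pieces with an explicit space of nilpotent classes. Examples show that none of the hypotheses can be dropped. As applications, we show that gluing is an equivalence for amalgams of ordinary algebras over a prime base, and that in characteristic zero the Calabi-Yau structures on topological Fukaya categories are, with few exceptions, unique up to a scalar.
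\end{abstract}

\tableofcontents

\section{Introduction}

Cut a manifold into two pieces along a hypersurface. Orientations of the pieces which match along the cut determine an orientation of the whole. Conversely, every orientation of the whole comes from exactly one such pair. Brav and Dyckerhoff \cite{BD} found the noncommutative form of the first statement. This paper is about the second.

Fix a field $k$, an integer $n$, and cospans of smooth dg categories
\[
	\A \amalg \B \lra \X, \qquad \B \amalg \C \lra \Y .
\]
Their composite is $\A\amalg\C \to \Z$, where $\Z = \X \amalg_\B \Y$ is the homotopy pushout. We call $\B$, together with its functors to $\X$ and $\Y$, the {\em interface}. Let $\G$ be the space of pairs of $n$-dimensional relative left Calabi-Yau structures on the two cospans, equipped with an identification of their boundary classes on $\B$. Let $\CY(\Z,\A\amalg\C)$ be the space of such structures on the composite. The main theorem of \cite{BD} provides a gluing map
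\[
	\chi:\; \G \lra \CY(\Z,\A\amalg\C).
\]
We determine the image and the fibres of this map. There are two difficulties. Hochschild homology does not preserve pushouts, so a class on $\Z$ need not come from the pieces. And if it does, the classes on the pieces and on $\B$ may be degenerate.

Since $\B$ is smooth, we may present it with finitely many objects. Let $\bX$ and $\bY$ be the cones of the maps of $\B$-bimodules $\B \to \X$ and $\B \to \Y$.

\begin{defi}\label{defi:interface}
The interface is called
\begin{enumerate}
	\item {\em pure} if $\B\to\X$ and $\B\to\Y$ admit retractions in the derived category of $\B$-bimodules;
	\item {\em essential} if the following holds, along with its analogues for left modules and for $(\Y,\C)$: for every right $\B$-module $V$ and every nonzero $v \in H^*V(b)$, there is a class $x \in H^*\bX(b,b')$ with $b'\in\B$, or a class $x\in H^*\X(b,a)$ with $a\in\A$, such that $v\otimes x$ is nonzero in the cohomology of $V\otimes_\B\bX$, respectively $V \otimes_\B \X$;
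	\item {\em fibred} if there is an orthogonal decomposition $\Perf_\B = \B_+\times\B_-\times\B_0$ with $\B_\pm\neq 0$, such that $\B_+$ and $\B_-$ embed fully faithfully into $\Perf_\X$ with the same essential image, and likewise into $\Perf_\Y$.
\end{enumerate}
\end{defi}

For example, the group algebras of an amalgam $G_1 *_H G_2$ have a pure interface, which is essential if $H$ is a proper subgroup of both factors. Conditions (1) and (2) thus play the role of a nontrivial incompressible cut. Condition (3) says that part of $\Z$ is a mapping torus which has been cut into two cylinders. It cannot hold if $0$ and $1$ are the only idempotents of $\HH^0(\B)$.

For a pure interface, $\Z$ receives a functor from the tensor category of $\bX\otimes_\B\bY$. Let $\Nil$ be the part of positive weight in the Hochschild complex of this tensor category. If $\B^!\simeq\B[1-n]$, then each Hochschild class $\theta$ of degree $n$ on the composite has a Mayer-Vietoris boundary $z(\theta)$ in the ring $\HH^0(\B;\Z)$. Let
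\[
	\N \subset \Map(k[n],\Nil^{S^1})
\]
be the union of the components of those $\nu$ for which $z(\nu)$ is nilpotent. Our main result is the following.

\begin{thm}\label{thm:main}
Assume that the interface is pure and essential, and that $\B^!\simeq\B[1-n]$ as bimodules.
\begin{enumerate}
	\item A compatible pair of negative cyclic classes on the two cospans consists of left Calabi-Yau structures if and only if its composite is a left Calabi-Yau structure.
	\item If the interface is not fibred, then
	\[
		\G\times\N \lra \CY(\Z,\A\amalg\C),\qquad (\sigma,\nu)\mapsto \chi(\sigma)+\nu
	\]
	is a homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exist}
Assume that the interface is pure, essential and not fibred. Then the two cospans admit compatible $n$-dimensional left Calabi-Yau structures if and only if the composite admits one and $\B^!\simeq\B[1-n]$.
\end{cor}

The equivalence $\B^!\simeq\B[1-n]$ is not assumed to be $S^1$-equivariant, or to be related in any way to a structure on $\Z$. No connectivity, flatness or properness is required, and $k$ is arbitrary. Corollary \ref{cor:exist} becomes false if any one of its three hypotheses is omitted, or if the condition on $\B^!$ is deleted (Section \ref{sec:examples}). We do not classify the structures in the fibred case. For an arbitrary interface we have only the criterion of Proposition \ref{prop:general}, which contains the composition law of \cite{BD}.

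The factor $\N$ is contractible for amalgams of ordinary algebras over a prime base with projective complements, so that $\chi$ itself is an equivalence there (Theorem \ref{thm:algebras}). We also take up the question, left open in \cite[Section 7.2]{BD}, of whether the Calabi-Yau structure on a topological Fukaya category is canonical (Theorem \ref{thm:fukaya}).

The composition law has been extended to constructible cosheaves \cite{ST}, to categories over ring spectra \cite{Christ}, to lax pushouts and cubes \cite{CDW,CL}, and to iterated cospans \cite{BCS}. These results construct a structure on a composite from structures on the pieces. To our knowledge, no converse for dg categories has appeared. Our models for a converse are Wall's cutting and gluing theorem for Poincar\'e complexes \cite[Theorem 2.1]{Wall}, of which Proposition \ref{prop:general} is a direct analogue, and the work of Bieri and Eckmann on amalgams of Poincar\'e duality pairs \cite{BE}. The proof of Theorem \ref{thm:unit} adapts the farthest edge argument from the theory of ends of groups. Purity and Nil terms are due to Waldhausen \cite{Wald}. Land and Tamme \cite[Theorem C]{LT} split off a Nil term for pure pushouts of ring spectra and every localizing invariant. Proposition \ref{prop:nil} is an explicit Hochschild version of their result, which we prove because we need a formula for the boundary map. Theorem \ref{thm:dichotomy} is modelled on the classical description of units in Laurent polynomial rings (cf. \cite{Bass}). Its proof uses the familiar passage from a tensor category to an abelian functor category (cf. \cite{BKS}).

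Section \ref{sec:amalgams} describes pure amalgams and their Hochschild homology. In Section \ref{sec:cy} we show that a Calabi-Yau structure on the composite yields a unit which normalizes both pieces. Such units are analyzed in Section \ref{sec:units}. After the counterexamples of Section \ref{sec:examples}, we prove Theorem \ref{thm:main} in Section \ref{sec:proof} and give applications in Section \ref{sec:app}.

\section{Amalgams of differential graded categories}
\label{sec:amalgams}

\subsection{Conventions}

We compose from left to right, $\X(p,q)\otimes\X(q,r)\to\X(p,r)$, and call $\X(p,-)$ a right module. Objects of $\A$, $\B$, $\C$ are identified in notation with their images. Tensor products are derived, and $H_j=H^{-j}$. For a functor $\E\to\D$ and an $\E$-bimodule $V$, we write $V_\D=\D\otimes_\E V\otimes_\E\D$. The bimodule dual is denoted by $V^!$. For perfect $V$ we have $(V^!)_\D\simeq (V_\D)^!$. We write $\CC(\E;V)=\E\otimes_{\E^e}V$ for Hochschild chains, and $\CC(\D,\E)$ for the cone of $\CC(\E)\to\CC(\D)$.

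We take $\B$ to be cofibrant, and $\X$ and $\Y$ to be obtained from $\B$ by attaching cells, that is, by successively adjoining objects and free arrows. Then $\Z$ is the strict pushout. The bimodule $\bX$ is spanned by the paths between objects of $\B$ which contain a new arrow. Ordering paths by the multiset of their new arrows gives a well-ordered filtration of $\bX$ whose quotients are free bimodules on complexes. Hence $\bX$ and $\bY$ are cofibrant. For the same reason, the representable $\X$-, $\Y$- and $\Z$-modules restrict to cofibrant modules along each of the inclusions, so the tensor products over $\B$, $\X$ and $\Y$ below need not be derived further.

We use the cotangent sequence of \cite[Theorem 6.1]{BD}: the sequence of $\Z$-bimodules
\begin{equation}\label{eq:cotangent}
	\Z\otimes_\B\Z \overset{(+,-)}{\lra} (\Z\otimes_\X\Z)\oplus(\Z\otimes_\Y\Z)\lra \Z
\end{equation}
is a cofibre sequence. In particular, $\Z$ is smooth.

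\subsection{Words}

Suppose that the interface is pure. By cofibrancy we may fix decompositions of dg $\B$-bimodules $\X|_\B=\B\oplus\bX$ and $\Y|_\B=\B\oplus\bY$. A {\em word} $w$ is a tensor product over $\B$ of alternating letters $\bX$ and $\bY$. Its length is denoted by $|w|$, and the empty word is $\B$. The following is the usual normal form for amalgams (cf. \cite{Cohn,Wald}).

\begin{lem}\label{lem:words}
Multiplication gives isomorphisms
\begin{align}
	\Z|_\B &= \bigoplus_w w, \label{eq:w1}\\
	\Z(-,p)|_\B &= \bigoplus_{w \text{ empty or ending in }\bY} w\otimes_\B\X(-,p) \qquad (p\in\X), \label{eq:w2}\\
	\Z|_\X &= \X\oplus\bigoplus_{w \text{ beginning and ending in }\bY} \X\otimes_\B w\otimes_\B\X . \label{eq:w3}
\end{align}
Induction of modules and of bimodules along each of the inclusions between $\B,\X,\Y,\Z$ is conservative.
\end{lem}

\begin{proof}
The maps commute with differentials, so it suffices to consider the underlying graded modules. For the graded splittings given by paths containing a new arrow, the assertion says that a path breaks uniquely into maximal stretches of new arrows from $\X$ and from $\Y$. A change of splittings alters the multiplication maps by terms of smaller length, so they remain bijective. Each inclusion is therefore split as a map of bimodules over the smaller category. Hence every module or bimodule is a retract of the restriction of its induction.
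\end{proof}

If the concatenation $ww'$ is alternating, then multiplication identifies $w\otimes_\B w'$ with $ww'$. Otherwise it takes values in words of length less than $|w|+|w'|$.

\subsection{Hochschild homology}

Put
\[
	\MV=\cone\big(\CC(\B)\overset{(+,-)}{\lra}\CC(\X,\A)\oplus\CC(\Y,\C)\big).
\]
This is the fibre product of $\CC(\X,\A\amalg\B)$ and $\CC(\Y,\B\amalg\C)$ over $\CC(\B)[1]$. A compatible pair of negative cyclic classes is a point of $\Map(k[n],\MV^{S^1})$, and $\G$ is a union of components of this space. Gluing is induced by the natural map $\chi:\MV\to\CC(\Z,\A\amalg\C)$.

Tensoring \eqref{eq:cotangent} with $\Z$ over $\Z^e$ gives
\begin{equation}\label{eq:hhz}
	\CC(\Z)\simeq\cone\big(\CC(\B;\Z)\lra\CC(\X;\Z)\oplus\CC(\Y;\Z)\big).
\end{equation}
The complexes $\CC(\A)$ and $\CC(\C)$ map to the last two terms, so we obtain a boundary map
\[
	\partial:\;\CC(\Z,\A\amalg\C)\lra\CC(\B;\Z)[1].
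\]

For a pure interface, let $M=\bX\otimes_\B\bY$ and $\T=\bigoplus_{m\ge0}M^{\otimes m}\subset\Z$. The grading by $m$ gives an $S^1$-equivariant decomposition $\CC(\T)=\CC(\B)\oplus\Nil$, with $\Nil=\bigoplus_{m\geq1}\Nil_m$. On Hochschild chains with coefficients in a word of positive even length, let $\rho$ denote the equivalence which moves the first letter to the end.

\begin{prop}\label{prop:nil}
Suppose that the interface is pure.
\begin{enumerate}
	\item The map $\MV\oplus\Nil\to\CC(\Z,\A\amalg\C)$ is an $S^1$-equivariant equivalence.
	\item The complex $\Nil_m$ is the cone of $\rho^2-1$ on $\CC(\B;M^{\otimes m})$. On $\Nil_m$, the map $\partial$ is the projection to $\CC(\B;M^{\otimes m})[1]$ followed by $(\rho^2,-\rho)$. In particular, it takes values in the two words of length $2m$.
\end{enumerate}
\end{prop}

\begin{proof}
The standard resolution of the tensor category maps to \eqref{eq:cotangent}:
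\[
\xymatrix{
	\T\otimes_\B M\otimes_\B\T \ar[r]\ar[d] & \T\otimes_\B\T\ar[r]\ar[d] & \T\ar[d]\\
	\Z\otimes_\B\Z\ar[r] & (\Z\otimes_\X\Z)\oplus(\Z\otimes_\Y\Z)\ar[r] & \Z .}
\]
For $x\in\bX$ and $y\in\bY$, the element $1\otimes xy\otimes1$ maps horizontally to $xy\otimes1-1\otimes xy$ and vertically to $xy\otimes1-x\otimes y$. The middle vertical map sends $1\otimes1$ to $(1\otimes1,0)$. The diagram commutes strictly. Tensoring the rows with the respective diagonal bimodules gives (2).

The map in (1) is equivariant by construction. To see that it is an equivalence we may ignore $\A$ and $\C$. By \eqref{eq:hhz}, the cone of $\chi$ is the cone of
\begin{equation}\label{eq:conechi}
	\CC(\B;\Z/\B)\lra\CC(\X;\Z/\X)\oplus\CC(\Y;\Z/\Y).
\end{equation}
All three coefficient bimodules are cofibrant, as are the $M^{\otimes m}$ for $m\geq 1$. We may therefore replace Hochschild chains by strict quotients by commutators. Write $w_\natural=w/[\B,w]$. By \eqref{eq:w1}, the source of \eqref{eq:conechi} is the sum of all $w_\natural$ with $|w|>0$. By \eqref{eq:w3}, the first summand of the target is the sum of the $w_\natural$ with $w$ beginning in $\bY$. Likewise, the second is the sum of those with $w$ beginning in $\bX$.

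Filter by length. In odd length, the associated graded of \eqref{eq:conechi} is an isomorphism. In length $2m$, put $U=(M^{\otimes m})_\natural$ and $U'=\rho U$. The map from $\Nil_m$ to the associated graded is the map of horizontal cones given by
\[
\xymatrix@C=26ex{
	U\ar[r]^{\rho^2-1}\ar[d]_{(\rho^2,-\rho)} & U\ar[d]^{(\rho,0)}\\
	U\oplus U'\ar[r]^{(v,v')\mapsto(\rho v+v',\,-v-\rho v')} & U'\oplus U .}
\]
Both vertical maps are injective, and the bottom map induces an isomorphism of their cokernels. Hence $\Nil\to\cone(\chi)$ is a quasi-isomorphism.
\end{proof}

\section{Calabi-Yau structures on amalgams}
\label{sec:cy}

\subsection{Nondegeneracy}

For a functor $\E\to\D$ of smooth dg categories, put $\Omega(\D,\E)=\cone(\E_\D\to\D)$. A class $\theta\in H_n\CC(\D,\E)$ has an image in $\Omega(\D,\E)\otimes_{\D^e}\D$ and a boundary in $H_{n-1}\CC(\E)$. These determine the maps $\xi_\theta$ and $\xi_\E:\E^![n-1]\to\E$ in the square
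\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
	\E^![n-1]_\D\ar[r]\ar[d]_{(\xi_\E)_\D} & \Omega(\D,\E)^![n]\ar[d]^{\xi_\theta}\\
	\E_\D\ar[r] & \D ,}}
\end{equation}
which commutes up to a conventional sign. We call $\theta$ {\em nondegenerate} if both vertical maps are equivalences. Up to shift, \eqref{eq:square} is the right-hand square of the defining diagram in \cite[Section 4.2]{BD}, whose remaining vertical map is the induced map of fibres. Thus a left Calabi-Yau structure is a negative cyclic class with nondegenerate underlying Hochschild class.

Set
\[
	P=\Omega(\X,\A\amalg\B)^![n],\qquad Q=\Omega(\Y,\B\amalg\C)^![n],\qquad L=\B^![n-1].
\]
By \eqref{eq:cotangent}, the bimodule $\Omega(\Z,\A\amalg\C)$ is the fibre product of $\Omega(\X,\A\amalg\B)_\Z$ and $\Omega(\Y,\B\amalg\C)_\Z$ over $\B_\Z[1]$. Dually, $W=\Omega(\Z,\A\amalg\C)^![n]$ is the pushout of $P_\Z\leftarrow L_\Z\to Q_\Z$, where the two maps are induced from maps of $\B$-bimodules $L\to P$ and $L\to Q$.

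Let $\theta\in H_n\CC(\Z,\A\amalg\C)$. The map $\xi_\theta:W\to\Z$ restricts to compatible maps of $\B$-, $\X$- and $\Y$-bimodules
\[
	\zeta_\B:L\to\Z,\qquad \zeta_\X:P\to\Z,\qquad \zeta_\Y:Q\to\Z,
\]
of which the first corresponds to $\partial\theta$. For each of them put $\zeta^\sharp(r\otimes p\otimes r')=r\zeta(p)\otimes r'$. We obtain a morphism of cofibre sequences
\begin{equation}\label{eq:triangles}
\vcenter{\xymatrix{
	L_\Z\ar[r]\ar[d]_{\zeta_\B^\sharp} & P_\Z\oplus Q_\Z\ar[r]\ar[d]^{\zeta_\X^\sharp\oplus\zeta_\Y^\sharp} & W\ar[d]^{\xi_\theta}\\
	\Z\otimes_\B\Z\ar[r] & (\Z\otimes_\X\Z)\oplus(\Z\otimes_\Y\Z)\ar[r] & \Z .}}
\end{equation}
Indeed, if we choose $L$ cofibrant, the maps $L_\X\to P$ and $L_\Y\to Q$ cofibrations, and $W$ the strict pushout, then the diagram commutes strictly. There is a mirror version of \eqref{eq:triangles}, using $r\otimes\zeta(p)r'$.

\begin{prop}\label{prop:general}
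Let the interface be arbitrary, and let $\sigma\in H_n\MV$ have projections $\sigma_\X$ and $\sigma_\Y$ to the two cospans. The following are equivalent:
\begin{enumerate}
	\item The vertical maps of \eqref{eq:square} for $\sigma_\X$ and for $\sigma_\Y$ become equivalences after induction to $\Z$.
	\item The class $\chi(\sigma)$ is nondegenerate, and $(\xi_\B)_\Z$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
In terms of \eqref{eq:hhz}, the map $\chi$ is the change of coefficients along $\B,\X,\Y\to\Z$. So for $\theta=\chi(\sigma)$, the maps $\zeta_\B,\zeta_\X,\zeta_\Y$ are $\xi_\B,\xi_{\sigma_\X},\xi_{\sigma_\Y}$ followed by the natural maps to $\Z$. The maps $\zeta^\sharp$ are therefore the inductions of $\xi_\B,\xi_{\sigma_\X},\xi_{\sigma_\Y}$. Both (1) and (2) require $\xi_\A$, $\xi_\B$ and $\xi_\C$ to become equivalences over $\Z$. Given this, the remaining conditions are equivalent by \eqref{eq:triangles}.
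\end{proof}

\subsection{The boundary class}

From now on the interface is pure. We regard $\Z|_\B$ as an algebra in the monoidal homotopy category of $\B$-bimodules, and put
\[
	\Lambda=\Hom(\B,\Z|_\B)=\HH^0(\B;\Z).
\]
This is the endomorphism ring of $\Z$ in the derived category of $\B$-$\Z$-bimodules. An element $z\in\Lambda$ has values $z_b\in H^0\Z(b,b)$, and it is a unit if and only if all the $z_b$ are units.

\begin{defi}
A unit $z\in\Lambda$ is {\em normalizing} if there are automorphisms $\varphi$ of $\X|_\B$ and $\psi$ of $\Y|_\B$, in the homotopy category of $\B$-bimodules, which restrict to the identity on $\B$ and satisfy
\[
	z\cdot x=\varphi(x)\cdot z,\qquad z\cdot y=\psi(y)\cdot z
\]
as morphisms $\X|_\B\to\Z|_\B$ and $\Y|_\B\to\Z|_\B$.
\end{defi}

Whenever $\B^!\simeq\B[1-n]$, we fix an identification $L\simeq\B$ and write $z(\theta)\in\Lambda$ for $\zeta_\B$. Another identification changes $z(\theta)$ by a central unit, so the space $\N$ does not depend on this choice.

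\begin{thm}\label{thm:unit}
Assume that the interface is pure and essential and that $\B^!\simeq\B[1-n]$. If $\theta\in H_n\CC(\Z,\A\amalg\C)$ is nondegenerate, then $z=z(\theta)$ is a normalizing unit.
\end{thm}

\begin{proof}
Let $N_\B$, $N_\X$, $N_\Y$ be the cones of the maps
\[
	\Z\otimes_\B L\to\Z,\qquad \Z\otimes_\X P\to\Z,\qquad \Z\otimes_\Y Q\to\Z
\]
given by $r\otimes p\mapsto r\zeta(p)$. They are left $\Z$-modules, and right modules over $\B$, $\X$, $\Y$ respectively. Since $\xi_\theta$ is an equivalence, \eqref{eq:triangles} gives an isomorphism of $H^*\Z$-bimodules
\[
	H:=H^*(N_\B\otimes_\B\Z)\;\cong\;H^*(N_\X\otimes_\X\Z)\oplus H^*(N_\Y\otimes_\Y\Z).
\]
For $p\in\X$, let $s_p\in H(p,p)$ be the class $[1_p]\otimes1_p$ in the first summand. Define $t_q$ for $q\in\Y$ in the same way, using the second summand. Then
\begin{equation}\label{eq:st}
	s_p\,x=x\,s_{p'},\qquad t_q\,y=y\,t_{q'},\qquad s_b+t_b=[1_b]\otimes1_b
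\end{equation}
for $x\in H^*\X(p,p')$, $y\in H^*\Y(q,q')$ and $b\in\B$.

Moreover $s_a=0$ for $a\in\A$. Indeed, $(\xi_\A)_\Z$ is an equivalence, hence so is $(\xi_\A)_\X$ by Lemma \ref{lem:words}. By \eqref{eq:square}, the composite of $\A^![n-1]_\X\to P$ with $\zeta_\X$ is, up to sign, $(\xi_\A)_\X$ followed by multiplication. Thus $1_a$ lies in the image of $H^0(\zeta_\X)$, and $[1_a]=0$ in $H^0N_\X$. Likewise $t_c=0$ for $c\in\C$.

We claim that $s_b=t_b=0$ for all $b\in\B$. By \eqref{eq:w1}, the space $H(p,b)$ is the sum over all words $w$ of $H^*(N_\B\otimes_\B w)(p,b)$. Left multiplication preserves this decomposition. Suppose the claim fails, and let $\ell$ be the greatest length of a nonzero component of any $s_b$ or $t_b$.

Let $v$ be the component of $s_b$ in a word $w$ of length $\ell$ which is empty or ends in $\bY$. For $x\in H^*\bX(b,b')$, the component of $s_bx$ in $w\bX$ is $v\otimes x$. It vanishes, because $s_bx=xs_{b'}$ has no component of length $\ell+1$. For $x\in H^*\X(b,a)$, the $w$-component of $s_bx$ with respect to \eqref{eq:w2} is again $v\otimes x$. It vanishes, because $s_bx=xs_a=0$. As the interface is essential, $v=0$.

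So the nonzero components of length $\ell$ of the $s_b$ lie in words ending in $\bX$. Symmetrically, those of the $t_b$ lie in words ending in $\bY$. In particular $\ell>0$, and these components cannot cancel in $s_b+t_b$. This contradicts \eqref{eq:st} and proves the claim.

It follows that $[1_b]=0$ in $H^0N_\B(b,b)$, so $z_b$ has a left inverse. The mirror argument gives a right inverse. Hence $z$ is a unit and $N_\B\simeq0$. Then $N_\X\otimes_\X\Z\simeq0$, and so $N_\X\simeq0$ by Lemma \ref{lem:words}. Together with the mirror statement, this shows that $\zeta_\X$ induces equivalences $\Z\otimes_\X P\simeq\Z$ and $P\otimes_\X\Z\simeq\Z$, the targets being restricted to $\X$ on the appropriate side.

Acting on $\B\simeq L\to P$ from the right and from the left gives two maps of $\B$-bimodules $\mu,\mu':\X|_\B\to P|_\B$. They agree on $\B$, and satisfy $\zeta_\X\mu(x)=zx$ and $\zeta_\X\mu'(x)=xz$. The map of right $\X$-modules $\X(b,-)\to P(b,-)$ underlying $\mu$ becomes multiplication by $z_b$ after induction to $\Z$. So $\mu$ is an equivalence, and similarly so is $\mu'$. We take $\varphi=\mu'^{-1}\circ\mu$, and construct $\psi$ in the same way.
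\end{proof}

\section{Normalizing units}
\label{sec:units}

In this section we work in the homotopy category of $\B$-bimodules and write $\otimes$ for $\otimes_\B$. Since $\B$ is perfect, an element $z\in\Lambda$ has finitely many nonzero components $z_w:\B\to w$. Let $E(z)\in\HH^0(\B)$ be the component in the empty word. We call $\gamma:\B\to w$ {\em tensor nilpotent} if $\gamma^{\otimes N}=0$ for some $N$.

\begin{thm}\label{thm:dichotomy}
Let the interface be pure, and let $z$ be a normalizing unit whose components of odd length vanish. Then either all components of $z$ of positive length are tensor nilpotent, or the interface is fibred.
\end{thm}

\subsection{Test objects}

We want to compare leading terms as one would over a domain. To this end, consider the full subcategory generated by $\B,\bX,\bY$ under $\oplus$ and $\otimes$, and let $\F$ be the abelian category of additive functors from it to vector spaces. For a bimodule $K$ in this subcategory and $V\in\F$, put $(V\otimes K)(-)=V(K\otimes-)$. This is a right action by exact functors which preserve colimits.

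A map $\gamma:\B\to K$ gives maps $\gamma_V:V\to V\otimes K$, natural in $V$. We say that $\gamma$ is zero, or injective, {\em on $V$} if $\gamma_V$ is. Being zero passes to subobjects and quotients, and being injective passes to subobjects. For $\gamma':\B\to K'$ we have
\[
	(\gamma\otimes\gamma')_V=\gamma'_{V\otimes K}\circ\gamma_V=(\gamma_V\otimes K')\circ\gamma'_V .
\]
Hence $\gamma\otimes\gamma'$ is zero on $V$ if either factor is, and injective on $V$ if both factors are.

Let $u=z^{-1}$, which is again normalizing. A {\em test object} is a nonzero $V\in\F$ on which each component of $z$ and of $u$ is either zero or injective. Tensor nilpotent components are zero on test objects.

\begin{lem}\label{lem:test}
Every nonzero object of $\F$ contains a test object. If $\gamma:\B\to K$ is not tensor nilpotent, then $\gamma$ is injective on some test object.
\end{lem}

\begin{proof}
Go through the finitely many nonzero components, and pass to the kernel whenever one fails to be injective. This proves the first statement. For the second, take the quotient of $\Hom(\B,-)$ by the subfunctor of those $h$ with $\gamma^{\otimes N}\otimes h=0$ for some $N$. It is nonzero, because the identity of $\B$ survives, and $\gamma$ is injective on it. Now apply the first statement.
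\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}

Let $\ell$ be the greatest length of a component of $z$ or $u$ which is not tensor nilpotent. We assume that $\ell>0$ and show that the interface is fibred. All components of length greater than $\ell$ vanish on all test objects. Let $w_j$ be the word of length $j$ beginning in $\bX$. Denote by $\alpha,\alpha'$ the components of $z,u$ in $w_\ell$, and by $\beta,\beta'$ their components in the other word of length $\ell$.

\paragraph{Step 1.} {\em The number $\ell$ is even, and $\alpha$ and $\beta$ are never both nonzero on a test object.}

On a test object $V$, let $w$ and $w'$ be words of greatest length with $z_w$, respectively $u_{w'}$, nonzero. If $ww'$ were a nonempty alternating word, the $ww'$-component of $zu=1$ on $V$ would be the injective map $(z_w\otimes u_{w'})_V$, which is absurd. The same applies to $w'w$. So either both words are empty, or both are nonempty and each begins with the last letter of the other. In particular $w$ is unique. As $|w|$ is even, so is $|w'|$. By Lemma \ref{lem:test}, one of them has length $\ell$ for a suitable $V$.

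\paragraph{Step 2.} {\em Let $V$ be a test object with $\alpha_V\neq0$. Put $\gamma_j=\alpha$ for even $j$ and $\gamma_j=\beta$ for odd $j$. Then $\gamma_j$ is injective on $V\otimes w_j$ for all $j\geq0$.}

Moving $z$ past one letter at a time gives an identity $z\cdot r=\Phi(r)\cdot z$ of morphisms $w_j\to\Z|_\B$. Here $\Phi$ applies $\varphi$ or $\psi$ to each letter and multiplies. Since $\varphi$ and $\psi$ fix $\B$, the map $\Phi$ is the sum of an automorphism $\overline\Phi$ of $w_j$ and of maps to shorter words.

Apply $V\otimes-$ and take the component in $w_{j+\ell}$. On the left we get $\alpha_V\otimes w_j$, which is injective. Suppose that $\gamma_j$ has a nonzero kernel on $V\otimes w_j$, and choose a test object $V'$ in the preimage of this kernel under $\overline\Phi$. The components of $z$ longer than $\ell$ vanish on $V'$, hence on all its quotients. So on $V'$ the right-hand side is $\gamma_j\circ\overline\Phi=0$. This is a contradiction.

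\paragraph{Step 3.} {\em If $V$ is a test object with $\alpha_V\neq0$, then $E(\alpha\beta')$ is the identity on $V$.}

Put $h=\alpha^2u\in\Lambda$, so that $hz=\alpha^2=\alpha\otimes\alpha$. On $V$, only components of $u$ of length at most $\ell$ contribute to $h$. Hence the components of $h$ which are nonzero on $V$ lie in words $w_j$ with $\ell\le j\le3\ell$. There is at least one, since $\alpha^2$ is nonzero on $V$. Let $j$ be the largest index that occurs.

The $w_{j+\ell}$-component of $hz$ on $V$ is $(h_{w_j})_V$ followed by $\gamma_j$, and it is nonzero by Step 2. Therefore $j=\ell$, and $h_{w_\ell}\otimes\alpha=\alpha\otimes\alpha$ on $V$. To get from $w_{2\ell}$ to $w_\ell$ by multiplying with a word of length at most $\ell$, one has to cancel $\ell$ letters. So $h_{w_\ell}=\alpha\otimes E(\alpha\beta')$ on $V$. Since $\alpha\otimes\alpha$ is injective on $V$, the claim follows.

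\paragraph{Step 4.} {\em Construction of idempotents.}

Steps 2 and 3 remain valid if we exchange $z$ with $u$, or $\X$ with $\Y$. Say that a test object has type $+$ if $\alpha$ is nonzero on it, and type $-$ if $\beta$ is. By Step 3 and its variants, type $+$ is equivalent to $\beta'\neq0$, and type $-$ is equivalent to $\alpha'\neq0$. Moreover, $E(\alpha\beta')$ and $E(\beta'\alpha)$ are the identity on test objects of type $+$ and zero on all other test objects. The same holds for $E(\beta\alpha')$, $E(\alpha'\beta)$ and type $-$. The two types exclude each other by Step 1, and at least one of them occurs by Lemma \ref{lem:test}.

By Lemma \ref{lem:test}, an element of the commutative ring $\HH^0(\B)$ which vanishes on all test objects is nilpotent. Lifting idempotents modulo the nilradical, we obtain orthogonal idempotents $e_+,e_-$, not both zero, with
\begin{equation}\label{eq:idem}
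	e_+\equiv E(\alpha\beta')\equiv E(\beta'\alpha),\qquad e_-\equiv E(\beta\alpha')\equiv E(\alpha'\beta)
\end{equation}
modulo nilpotents. On a test object, $e_\pm$ is the identity if the type is $\pm$, and zero otherwise.

Let $V$ have type $+$. By Step 2, every test object inside $V\otimes\bX$ has type $-$. So the kernel of $e_-$ on $V\otimes\bX$ is zero. Thus the idempotent $\pi=e_+\otimes\bX\otimes(1-e_-)$ of $\bX$ satisfies $V\otimes\pi=0$ for every test object $V$, of whatever type.

The image of $V\otimes\pi$ is an exact functor of $V\in\F$ which preserves colimits. Each $V$ has a largest subobject on which this functor vanishes. The quotient contains no test object, so it is zero. Taking $V=\Hom(\bX,-)$ gives $\pi=0$. By symmetry,
\begin{equation}\label{eq:swap}
	e_\pm\bX=e_\pm\bX e_\mp,\qquad e_\pm\bY=e_\pm\bY e_\mp .
\end{equation}

\paragraph{Step 5.} {\em The interface is fibred.}

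Let $\B_\pm$ be the factors of $\Perf_\B$ cut out by $e_\pm$. For $K,K'\in\B_+$, equation \eqref{eq:swap} gives
\[
	\Hom_\X(K\otimes\X,K'\otimes\X)=\Hom_\B(K,K')\oplus\Hom_\B(K,K'\otimes\bX)=\Hom_\B(K,K').
\]
So $\B_+\to\Perf_\X$ is fully faithful.

The outer letters of $\alpha\otimes\beta'$ are both $\bX$. Cancelling the inner letters gives a map $\B\to\bX\otimes\bX$ whose composite with multiplication and the projection to $\B$ is $E(\alpha\beta')$. For $K\in\B_+$ it induces $\X$-linear maps
\[
	K\otimes\X\lra(K\otimes\bX)\otimes\X\lra K\otimes\X ,
\]
whose composite corresponds to the endomorphism $E(\alpha\beta')$ of $K$. This endomorphism is invertible by \eqref{eq:idem}. By \eqref{eq:swap}, $K\otimes\bX$ is a filtered homotopy colimit of objects of $\B_-$. Since $K\otimes\X$ is compact, it is a retract of an object induced from $\B_-$.

The other three elements in \eqref{eq:idem} give the corresponding statements for $\B_-$ and for $\Y$. So $\B_+$ and $\B_-$ have the same essential image in $\Perf_\X$, and also in $\Perf_\Y$. As one of them is nonzero, both are. \qed

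\section{Examples}
\label{sec:examples}

In each of the following examples $\A=\C=\emptyset$ and the composite is $n$-Calabi-Yau, but $\G$ is empty. In each, exactly one of the four conditions in Corollary \ref{cor:exist} on the interface fails.

\begin{exa}[Purity and essentiality]
Let $n=1$, $\B=k$ and $\X=k[x]$. The bimodule $\Omega(\X,\B)^![1]$ is free, so $\B\to\X$ has no Calabi-Yau structure. For $\Y=0$, the interface is essential but not pure, and $\Z=0$ is Calabi-Yau. For $\Y=k$, it is pure but not essential, and $\Z=k[x]$ is $1$-Calabi-Yau.
\end{exa}

\begin{exa}[The condition on $\B^!$]
Write a closed oriented surface of genus three as a chain $S_1\cup S_2\cup S_3$ of subsurfaces of genus one. Let $\B$, $\X$, $\Y$ be the group algebras of the fundamental groups of $S_2$, $S_1\cup S_2$, $S_2\cup S_3$. The interface is pure, essential and not fibred, and $\Z$ is $2$-Calabi-Yau by \cite[Section 5.1]{BD}. But $\pi_1S_2$ is free of rank three, so $\HH^0(\B;k)=k$ and $\HH_1(\B;k)=k^3$. Hence $\B^!\not\simeq\B[-1]$. By Lemma \ref{lem:words}, no class on $\B$ becomes nondegenerate over $\X$.
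\end{exa}

\begin{exa}[A fibred interface]
Let $\operatorname{char}k\neq2$, and let $R=k[s^{\pm1}]$ with $s$ of homological degree $4$. Let $\tau$ be the autoequivalence of $\Perf_R$ given by $s\mapsto-s$ followed by the shift $[2]$. Take $\B=R\amalg R$ and $\X=\Y=\Perf_R$, with functors $(\mathrm{id},\mathrm{id})$ and $(\mathrm{id},\tau)$. The interface is pure, essential and fibred. The pushout is the quantum torus
\[
	\Z=k\langle s^{\pm1},t^{\pm1}\rangle/(st+ts),
\]
with $t$ of homological degree $2$. Let $n=6$. We have $\B^!\simeq\B[-1]\simeq\B[-5]$.

The usual volume class of the quantum torus is a nondegenerate element of $\HH_2(\Z)$, of weight zero in $s$ and $t$. Its product with the central unit $t^2$ is a nondegenerate element of $\HH_6(\Z)$. By the Koszul resolution, the Hochschild homology of this weight lies in degrees $4,5,6$. So the element lifts to negative cyclic homology, and $\Z$ is $6$-Calabi-Yau.

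A point of $\G$ would give a nonzero $\tau$-invariant element of $\HH_5(R)=k\cdot ds$. But $\tau$ acts on this line by $-1$.
\end{exa}

\section{Splitting Calabi-Yau cospans}
\label{sec:proof}

We assume the hypotheses of Theorem \ref{thm:main}.

\begin{lem}\label{lem:perturb}
Let $\theta\in H_n\CC(\Z,\A\amalg\C)$ be nondegenerate, and let $\nu\in H_n\Nil$ be such that $z(\nu)$ is nilpotent. Then $\theta\pm\nu$ is nondegenerate.
\end{lem}

\begin{proof}
The boundary of $\nu$ on $\A\amalg\C$ is zero, so the left vertical map in \eqref{eq:square} does not change. Write $\xi_\nu=c\circ\xi_\theta$, where $c$ is an endomorphism of the diagonal bimodule $\Z$. It acts naturally on all $\Z$-modules, and on $\Z(p,-)$ it acts by a central element $c_p\in H^0\Z(p,p)$. It suffices to show that every $c_p$ is nilpotent, since then $1\pm c$ is an equivalence.

For $b\in\B$ we have $c_b\,z(\theta)_b=z(\nu)_b$, and $z(\theta)_b$ is a unit by Theorem \ref{thm:unit}. So $c_b$ is nilpotent. Hence $c$ is nilpotent on each object of the thick subcategory generated by the modules $\Z(b,-)$.

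Since $\nu$ comes from $\T$, the map $\xi_\nu$ factors through $\Z\otimes_\T\Z\to\Z$, and so does $c$. The module $\Z(p,-)\otimes_\T\Z$ is a filtered homotopy colimit of objects of the above thick subcategory. By compactness, $c_p$ factors as $\Z(p,-)\to K\to\Z(p,-)$ for one such object $K$. If $c^N$ vanishes on $K$, then $c_p^{N+1}=0$ by naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $\sigma$ consists of Calabi-Yau structures, then $\chi(\sigma)$ is one by Proposition \ref{prop:general}. Conversely, let $\chi(\sigma)$ be nondegenerate. By Theorem \ref{thm:unit}, $z(\chi(\sigma))$ is a unit, so $(\xi_\B)_\Z=\zeta_\B^\sharp$ is an equivalence. By Proposition \ref{prop:general}, the classes $\sigma_\X$ and $\sigma_\Y$ become nondegenerate over $\Z$. By Lemma \ref{lem:words} they are nondegenerate.

(2) By Proposition \ref{prop:nil}, the map $(\sigma,\nu)\mapsto\theta=\chi(\sigma)+\nu$ is an equivalence
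\[
	\Map(k[n],\MV^{S^1})\times\Map(k[n],\Nil^{S^1})\simeq\Map(k[n],\CC(\Z,\A\amalg\C)^{S^1}).
\]
It remains to match up components. If $\sigma\in\G$ and $\nu\in\N$, then $\theta$ is nondegenerate by (1) and Lemma \ref{lem:perturb}.

Conversely, let $\theta$ be nondegenerate. By Theorem \ref{thm:unit},
\[
	z(\theta)=z(\chi(\sigma))+z(\nu)
\]
is a normalizing unit. The first summand lies in the empty word. By Proposition \ref{prop:nil}(2), the second lies in words of positive even length. Since the interface is not fibred, Theorem \ref{thm:dichotomy} shows that the finitely many components of $z(\nu)$ are tensor nilpotent.

A tensor product of maps out of $\B$ factors through the tensor product of any subsequence of them. Hence all sufficiently long tensor products of components of $z(\nu)$ vanish, and $z(\nu)$ is nilpotent. So $\nu\in\N$. By Lemma \ref{lem:perturb}, $\chi(\sigma)=\theta-\nu$ is nondegenerate, and $\sigma\in\G$ by (1).
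\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
If $\G$ is nonempty, then the composite is Calabi-Yau. Also $(\xi_\B)_\X$ is an equivalence, so $\xi_\B$ is an equivalence by Lemma \ref{lem:words}. The converse follows from Theorem \ref{thm:main}(2).
\end{proof}

\section{Applications}
\label{sec:app}

In both applications we use the following observation. Suppose that $z(\nu)$ is nilpotent and has no component of length greater than $2m$. Then its component $\alpha$ in $M^{\otimes m}$ is tensor nilpotent, because $\alpha^{\otimes N}$ is a component of $z(\nu)^N$.

\subsection{Amalgamated products of algebras}

\begin{thm}\label{thm:algebras}
Let $\B\subset\X$ and $\B\subset\Y$ be inclusions of smooth algebras concentrated in degree zero, with $\B$ a prime ring and $\B^!\simeq\B[1-n]$. Suppose that $\B$ has bimodule complements in $\X$ and in $\Y$ which are projective generators on either side. Then
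\[
	\chi:\;\G\lra\CY(\X*_\B\Y)
\]
is a homotopy equivalence.
\end{thm}

\begin{proof}
The interface is pure. It is essential, because on either side $\B$ is a summand of a finite sum of copies of $\bX$, and likewise of $\bY$. It is not fibred, because $\B$ has no nontrivial central idempotents. All words are projective on either side and lie in degree zero, so $\Z$ is the ordinary amalgamated product. We must show that $\N$ is contractible.

The group $\HH_j(\B;M^{\otimes m})\cong\HH^{n-1-j}(\B;M^{\otimes m})$ vanishes for $j\geq n$. For $j=n-1$ it is the space of $\B$-central elements of $M^{\otimes m}$. By Proposition \ref{prop:nil}(2), we have $H_j\Nil=0$ for $j>n$, so $\Map(k[n],\Nil^{S^1})$ is the discrete set $H_n\Nil$. Moreover, if $\nu\in H_n\Nil$ is nonzero with top weight $m$, then the component $\alpha\in M^{\otimes m}$ of $z(\nu)$ is nonzero.

Let $I$ be the left ideal of all $\lambda(\alpha)$, where $\lambda:M^{\otimes m}\to\B$ is right linear. It is nonzero by projectivity. Since $\alpha$ is $\B$-central, applying $\lambda_1,\dots,\lambda_N$ successively to the first factor of $\alpha^{\otimes N}$ gives $\lambda_N(\alpha)\cdots\lambda_1(\alpha)$. So $\alpha^{\otimes N}=0$ would imply $I^N=0$, which is impossible in a prime ring. Hence $\N=\{0\}$.
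\end{proof}

\subsection{Topological Fukaya categories}

Consider a connected stable marked surface, framed away from the marked points, and choose a spanning graph with one vertex. By \cite[Theorem 7.2]{BD}, the boundary functor of its topological Fukaya category has a left Calabi-Yau structure of dimension $1$.

\begin{thm}\label{thm:fukaya}
Suppose that $k$ has characteristic zero and that the vertex has valence at least three. Then any two left Calabi-Yau structures of dimension $1$ on the boundary functor are homotopic after rescaling by a unique element of $k^\times$.
\end{thm}

\begin{proof}
Let $r+1\ge3$ be the valence. The proof of \cite[Theorem 7.2]{BD} presents the boundary functor as a composite and constructs a point of $\G$. In this presentation:
\begin{itemize}
	\item $\X$ is the category of perfect modules over the $A_r$-quiver;
	\item $\A\amalg\B$ is a sum of $r+1$ copies of $k$, mapping to the simple modules $L_1,\dots,L_r$ and to a shift $L_0$ of the longest indecomposable projective module;
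	\item $\Y$ is a sum of copies of $\Perf_k$, each of which identifies two objects of $\B$ up to shift;
	\item $\C$ is empty.
\end{itemize}

We have $\B^!\simeq\B$. Since $\B^e$ is semisimple and no object of $\B$ becomes zero, the interface is pure. There are nonzero graded morphisms from $L_i$ to $L_{i+1}$ for all $i$ modulo $r+1$, and every object of $\B$ has a partner in $\Y$. So the interface is essential. Since $r\geq2$, no two of the $L_i$ agree up to shift, so the interface is not fibred. Hence Theorem \ref{thm:main}(2) applies.

The Hochschild homology of $\A$, $\B$, $\X$ and $\Y$ lies in degree zero. Therefore $\Map(k[1],\MV^{S^1})$ is the discrete set $H_1\MV$, and this is contained in the kernel of $\HH_0(\A\amalg\B)\to\HH_0(\X)$. That kernel is a line \cite[Section 5.3]{BD}. As $\G$ is nonempty, it is a $k^\times$-torsor.

It remains to show that $\N$ is connected. Put $U_m=(M^{\otimes m})_\natural$. We use the standard description of the mixed complex of a tensor algebra \cite[Section 3.1]{Loday}, which applies equally over the separable base $\B$: the mixed complex $\Nil_m$ is the cone of $\rho^2-1$ on $U_m$, with Connes operator the norm of the cyclic group generated by $\rho^2$. In characteristic zero this is a free mixed complex, and hence so is $\Nil$. It follows that
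\begin{equation}\label{eq:pij}
	H_{j+1}(\Nil^{S^1})\cong\bigoplus_{m\geq1}H_j(U_m)^{\rho^2},
\end{equation}
the isomorphism being given by the projection in Proposition \ref{prop:nil}(2). So if $\nu\in H_1(\Nil^{S^1})$ is nonzero with top weight $m$, then $z(\nu)$ has a nonzero component $\alpha$ in $M^{\otimes m}$. As $\B$ is a sum of copies of $k$, no tensor power of $\alpha$ vanishes. Thus $\nu\notin\N$.
\end{proof}

\begin{rem}
The factor $\N$ cannot be omitted from Theorem \ref{thm:main}. For a trivalent vertex with one loop, $U_1$ has one-dimensional homology, and a suitable framing places it in a degree $j>0$. Then $\pi_j\N\neq0$ by \eqref{eq:pij}.
\end{rem}

\begin{thebibliography}{CDW}

\bibitem[Ba]{Bass} H. Bass, {\em Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[BCS]{BCS} T. Bozec, D. Calaque and S. Scherotzke, {\em Topological field theories associated with Calabi-Yau categories}, arXiv:2410.17726.

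\bibitem[BD]{BD} C. Brav and T. Dyckerhoff, {\em Relative Calabi-Yau structures}, Compos. Math. 155 (2019), 372--412; arXiv:1606.00619. We follow the numbering of the 2016 preprint.

\bibitem[BE]{BE} R. Bieri and B. Eckmann, {\em Relative homology and Poincar\'e duality for group pairs}, J. Pure Appl. Algebra 13 (1978), 277--319.

\bibitem[BKS]{BKS} P. Balmer, H. Krause and G. Stevenson, {\em Tensor-triangular fields: ruminations}, Selecta Math. 25 (2019).

\bibitem[Ch]{Christ} M. Christ, {\em Relative Calabi-Yau structures and perverse schobers on surfaces}, arXiv:2311.16597.

\bibitem[CDW]{CDW} M. Christ, T. Dyckerhoff and T. Walde, {\em Complexes of stable $\infty$-categories}, arXiv:2301.02606.

\bibitem[CL]{CL} M. Christ and E. Lampetti, {\em Lagrangian structures on the derived moduli of constructible sheaves}, arXiv:2603.04983.

\bibitem[Co]{Cohn} P. M. Cohn, {\em On the free product of associative rings}, Math. Z. 71 (1959), 380--398.

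\bibitem[Lo]{Loday} J.-L. Loday, {\em Cyclic homology}, second edition, Springer, 1998.

\bibitem[LT]{LT} M. Land and G. Tamme, {\em On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[ST]{ST} V. Shende and A. Takeda, {\em Calabi-Yau structures on topological Fukaya categories}, arXiv:1605.02721.

\bibitem[Wd]{Wald} F. Waldhausen, {\em Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\bibitem[Wl]{Wall} C. T. C. Wall, {\em Poincar\'e complexes: I}, Ann. of Math. 86 (1967), 213--245.

\end{thebibliography}

\end{document}
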